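\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Almost every labelled tree has a log-concave independent set sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basit and Galvin proved that the independent set sequence of the uniformly random labelled tree on $n$ vertices asymptotically almost surely (a.a.s.) increases up to $0.280n$ and decreases from $0.347n$. Recent work shows that the sequence is unimodal for every tree, and log-concave along its first $68\%$ for every large tree, although log-concavity can fail further on. We prove that for the random tree the whole sequence is a.a.s.\ log-concave, and even ordered log-concave. Its mode is $(\kappa+o(1))n$ for an explicit constant $\kappa\in(0.303,0.309)$. We also determine the exponential growth rate of the terms. The proofs rest on two zero-free regions for the independence polynomial and a variance inequality for the hard-core model.
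\end{abstract}

\section{Introduction}

A sequence $(a_0,\ldots,a_m)$ of positive numbers is {\em log-concave} if $a_k^2\geq a_{k-1}a_{k+1}$ for $0<k<m$, and {\em ordered log-concave} if
$$
a_k^2\geq\left(1+\frac1k\right)a_{k-1}a_{k+1}\qquad(0<k<m).
$$
Either property makes the sequence {\em unimodal}: it weakly increases to a largest term, whose index is called a {\em mode}, and then weakly decreases.

For a graph on $n$ vertices, let $i_k$ count the independent sets of size $k$, and let $\alpha$ be the largest size of an independent set. Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} asked in 1987 whether the {\em independent set sequence} $(i_0,\ldots,i_\alpha)$ of a tree must be unimodal. We are concerned with typical trees. Throughout, $\T$ is a uniformly random tree on $\{1,\ldots,n\}$, and $X_k=i_k(\T)$. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$. It is known \cite{MeirMoon,Pittel} that a.a.s.\ $\alpha(\T)=(\rho+o(1))n$, where $\rho=0.5671\ldots$ solves $\rho=e^{-\rho}$.

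Heilman \cite{Heilman} showed that $(X_k)$ a.a.s.\ increases up to $0.265n$, and Basit and Galvin \cite{BG} proved the following.

\begin{thm}\label{thm-BG}
A.a.s.\ $(X_k)$ is weakly increasing for $k\leq0.280n$ and weakly decreasing for $k\geq0.347n$.
\end{thm}

They also asked whether every tree has an ordered log-concave independent set sequence. The answer is no, since even log-concavity fails for two trees on $26$ vertices \cite{KLYM}. It can fail far from the end of the sequence \cite{Galvin}, and at many indices \cite{BR}.

Unimodality, on the other hand, does hold. Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved it for all sufficiently large forests. Zhang and Li then gave a computer-assisted proof for all forests; see \cite{LVZ} for an account and a second proof. The longest range of log-concavity that we know of is the following, proved in \cite{FLNYZ} for $k\geq n/5$ and extended to small $k$ by Levit \cite{Levit}.

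\begin{thm}\label{thm-known}
Every sufficiently large forest satisfies $i_k^2>i_{k-1}i_{k+1}$ for $1\leq k\leq17\alpha/25$.
\end{thm}

These results leave open whether the failure of log-concavity is typical or exceptional, and they do not narrow the gap in Theorem \ref{thm-BG}. We settle both points. Our main theorem covers the entire sequence, and answers the question of Basit and Galvin affirmatively for almost all labelled trees.

\begin{thm}\label{thm-main}
A.a.s., for every $k$ with $1\leq k\leq\alpha(\T)-1$,
\begin{equation}\label{eq-main}
X_k^2>\left(1+\frac1k\right)\left(1+\frac1{n-k}\right)X_{k-1}X_{k+1}.
\end{equation}
In particular, the independent set sequence of $\T$ is a.a.s.\ ordered log-concave.
\end{thm}

Equivalently, $X_k/\binom nk$ is strictly log-concave. The proof is in Section \ref{sec-main}, and does not use the unimodality theorems above. As in \cite{JPSS,FLNYZ}, most indices are treated by Fourier analysis of the hard-core model. The argument of \cite{FLNYZ} works for fugacities up to $12$, while we need arbitrarily large ones. We reach them by showing that a.a.s.\ the independence polynomial of $\T$ has no zeros in a sector of angle of order $1/\log n$ about the positive axis, and no zeros of modulus above $n^{1-\delta}$. The second fact controls the last terms of the sequence, and our proof of it depends on the numerical inequality $2\rho^2<\log2$.

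\medskip

Our second result replaces the two constants of Theorem \ref{thm-BG} by a single, optimal one. Let $\G$ be the Galton--Watson tree with Poisson offspring distribution of mean $1$; it is almost surely finite. Give each independent set $I$ of $\G$ the weight $\lambda^{|I|}$. Let $R(\lambda)$ be the total weight of the sets that contain the root, divided by the total weight of those that do not. With $R^{(0)},R^{(1)},\ldots$ independent copies of $R(1)$, put
\begin{equation}\label{eq-kappa}
V=\cfrac{1}{1+\cfrac{R^{(0)}}{1+\cfrac{R^{(1)}}{1+\cdots}}}\qquad\text{and}\qquad\kappa=1-\E V.
\end{equation}

\begin{thm}\label{thm-mode}
A.a.s.\ there is an index $\ell=(\kappa+o(1))n$ such that
$$
X_0<X_1<\cdots<X_\ell\geq X_{\ell+1}>\cdots>X_{\alpha(\T)}.
$$
Moreover $0.303<\kappa<0.309$.
\end{thm}

The proof is in Section \ref{sec-mode}. Basit and Galvin also posed the problem of finding an a.a.s.\ lower bound on $X_k$ that is exponentially larger than $\binom{n-k+1}{k}$, the value for the path. In Section \ref{sec-rate} we obtain the best possible exponent.

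\begin{thm}\label{thm-rate}
Let $f(\lambda)=\E\log(1+R(\lambda))$. For fixed $\nu\in(0,\rho)$ and $k=\lfloor\nu n\rfloor$,
$$
\frac{\log X_k}{n}\longrightarrow\min_{\lambda>0}\big(f(\lambda)-\nu\log\lambda\big)
$$
in probability. For $\nu\leq1/2$ this limit is strictly larger than $\lim n^{-1}\log\binom{n-k+1}{k}$.
\end{thm}

Two standard properties are stronger still than (\ref{eq-main}). One is that $\sum_kX_k\lambda^k$ has only real zeros; this a.a.s.\ fails (see Section \ref{sec-key}). The other is {\em ultra log-concavity}, in which $n-k$ is replaced by $\alpha-k$ in (\ref{eq-main}). Our estimates do not decide it.

\begin{question}
Is the independent set sequence of $\T$ a.a.s.\ ultra log-concave?
\end{question}

\section{Proofs}

Logarithms are natural, and $n$ is always sufficiently large. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

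\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}

Section \ref{sec-key} lists three properties of $\T$. From these we deduce (\ref{eq-main}) at the start, at the end and in the middle of the sequence, in Sections \ref{sec-start}, \ref{sec-end} and \ref{sec-middle}. The properties themselves are established in Section \ref{sec-derive}.

\subsubsection{Key claim}\label{sec-key}

Let $T$ be a rooted tree, with independence polynomial $Z(\lambda)=Z_T(\lambda)=\sum_ki_k\lambda^k$. Write $T_v$ for the subtree formed by $v$ and its descendants, and $w\prec v$ if $w$ is a child of $v$. A {\em leaf} is a vertex without children. The rational functions $R_v=Z_{T_v}/Z_{T_v-v}-1$ satisfy the standard identities
\begin{equation}\label{eq-rec}
R_v=\lambda\prod_{w\prec v}\frac1{1+R_w},\qquad Z=\prod_v(1+R_v).
\end{equation}

Call $v$ a {\em fork} if at least two of its children are leaves. Put $\beta_v=1/2$ if $v$ is a fork and $\beta_v=1$ otherwise, and define
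$$
B_v=1+\sum_{w\prec v}\beta_wB_w.
$$
Thus each $u\in T_v$ contributes $2^{-j}$ to $B_v$, where $j$ counts the forks other than $v$ on the path from $v$ to $u$.

Working up from the leaves, call a vertex {\em exposed} if none of its children is exposed. Let $d_v$ be the number of exposed children of $v$, so that forks have $d_v\geq2$. If $d_v=1$, let $v^*$ be the exposed child. Define
$$
M_v=\prod_{w\prec v:\,d_w=1}(1+M_{w^*}),\qquad K_v=M_v\prod_{w\prec v:\,d_w=0}M_w.
$$
A symbol without its subscript refers to the root. The probability $q$ that the root of $\G$ is exposed satisfies $q=e^{-q}$, and so equals $\rho$.

\begin{claim}\label{clm-key}
All moments of $B(\G)$ are finite. There are constants $A>0$ and $\delta\in(0,1/2)$, and a sequence $\varepsilon_n\to0$, such that a.a.s.\ the tree $T=\T$, rooted at vertex $1$, has the following properties.
\begin{itemize}
\item[(a)] $B_v\leq\Lambda:=A\log n$ for every $v$.
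\item[(b)] $\sum_vK_v\leq n\log n$, and $K_v\leq n^{1-2\delta}$ for every $v$.
\item[(c)] $\left|\sum_vF(T_v)-n\E F(\G)\right|\leq\varepsilon_nn$ for every function $F$ on unlabelled rooted trees with $|F|\leq B^2$.
\end{itemize}
\end{claim}

Until Section \ref{sec-derive}, $T$ is a fixed tree on $n$ vertices that satisfies (a), (b) and (c). We must show that
\begin{equation}\label{eq-goal}
\frac{i_k^2}{i_{k-1}i_{k+1}}>1+\frac{n+1}{k(n-k)}\qquad(1\leq k\leq\alpha-1).
\end{equation}

We first record a factorization. Given a rooted tree $S$, let $S^+$ be the tree whose root has two children: one is the root of a copy of $S$, and the other has a single child, which is the root of a second copy of $S$. Both for the independent sets of $S^+$ that contain the root and for those that avoid it, the generating polynomial is $Z_S$ times a polynomial with nonnegative coefficients. The subtrees $T_v$ isomorphic to $S^+$ are disjoint and pairwise nonadjacent. So, on summing over the independent sets of the rest of $T$, each of them contributes a factor $Z_S$ to $Z$. Taking $S$ to be a single vertex and using (c), we get
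\begin{equation}\label{eq-factor}
Z(\lambda)=(1+\lambda)^NQ(\lambda),\qquad N\geq cn,
\end{equation}
where $Q$ has nonnegative coefficients. Taking $S=K_{1,3}$ shows that $Z$ is divisible by $1+4\lambda+3\lambda^2+\lambda^3$, and so has nonreal zeros.

\subsubsection{The start of the sequence}\label{sec-start}

Here we prove (\ref{eq-goal}) for $k\leq n/\log^3n$. For an independent set $I$, call a vertex {\em free} if it is neither in $I$ nor adjacent to $I$. Let $e(I)$ be the number of free vertices and $h(I)$ the number of edges between them. Let $I$ be uniform among the independent sets of size $j$. As in \cite{BG}, $e_j:=\E e(I)=(j+1)i_{j+1}/i_j$. Counting ordered pairs of distinct nonadjacent free vertices gives, for $j<\alpha$,
\begin{equation}\label{eq-ext}
e_je_{j+1}=e_j^2-e_j+\Var e(I)-2\E h(I).
\end{equation}

Take $j=k-1$. It suffices to show that $\Var e(I)<2\E h(I)$. Indeed, since $e_j\leq n-j$, we then have $e_{j+1}<e_j-1\leq e_j(n-j-1)/(n-j)$, which is (\ref{eq-goal}).

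By (a), every closed neighborhood has at most $\Delta=2\Lambda$ vertices, and we have $j\leq n/(8\Delta^2)$. Hence $h(I)\geq n-1-j\Delta^2>n/2$, and it is enough to prove that
\begin{equation}\label{eq-poincare}
\Var e(I)\leq j\Delta^2.
\end{equation}

We may assume $j\geq1$, and we use a standard coupling argument (see \cite{BD} and \cite[Theorem 13.1]{LP}). Consider the following Markov chain on ordered independent $j$-tuples. Choose a position and a vertex uniformly, and put the vertex in that position unless it lies in the closed neighborhood of another entry. The chain is symmetric.

Run it with the same choices from two tuples at Hamming distance $d$. The distance falls by one with probability at least $(d/j)(1-2j\Delta/n)$. It rises, by one, only if the chosen vertex is in the closed neighborhood of one of the $2d$ disagreeing entries, which has probability at most $2d\Delta/n$. So the expected new distance is at most
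$$
d\left(1-\frac1j+\frac{4\Delta}n\right)\leq d\left(1-\frac1{2j}\right).
$$
The transition operator therefore multiplies Lipschitz constants by at most $1-1/(2j)$, and its spectral gap is at least $1/(2j)$. One step changes $e(I)$ by at most $\Delta$, so the Dirichlet form of $e(I)$ is at most $\Delta^2/2$. The Poincar\'e inequality gives (\ref{eq-poincare}).

\medskip

We will need one more consequence of (\ref{eq-ext}). In a forest $h(I)\leq e(I)$, so $e_{j+1}\geq e_j-3$ for all $j<\alpha$. As $e_0=n$,
\begin{equation}\label{eq-3j}
(j+1)i_{j+1}\geq(n-3j)i_j\qquad(j\geq0).
\end{equation}
This inequality is known \cite{FLNYZ,LVZ}, and the derivation just given is from \cite{Levit}.

\subsubsection{The end of the sequence}\label{sec-end}

Put $P(x)=\sum_j(i_{\alpha-j}/i_\alpha)x^j$ and $r=n^{-1+\delta}$.

\begin{claim}\label{clm-disc}
$P$ has no zeros in the disc $|x|\leq r$, and there $|\log P(x)|\leq|x|\,n\log^3n$ (for the branch with $\log P(0)=0$).
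\end{claim}

\noindent{\bf Proof}: Regard each $R_v$ as a function of $x=1/\lambda$, and let $W_v$ be the product of $1+R_w$ over the unexposed children $w$ of $v$. By (\ref{eq-rec}), $R_v=1/(xW_v)$ when $v$ is exposed, and so in general
\begin{equation}\label{eq-recx}
R_v=\frac{x^{d_v-1}}{W_v}\prod_{w\prec v:\,d_w=0}\frac{W_w}{1+xW_w}.
\end{equation}
By induction from the leaves, every $W_v$, and every $R_v$ with $d_v\geq1$, is regular at $x=0$, with
$$
1\leq W_v(0)\leq M_v,\qquad
R_v(0)=\begin{cases}W_{v^*}(0)/W_v(0)\in(0,M_{v^*}]&\text{if }d_v=1,\\0&\text{if }d_v\geq2.\end{cases}
$$
Near $x=0$ define
$$
\ell_v=\begin{cases}\log(1+xW_v)&\text{if }d_v=0,\\[2pt]\log\dfrac{1+R_v}{1+R_v(0)}&\text{if }d_v\geq1,\end{cases}
\qquad\quad
\omega_v=\log\frac{W_v}{W_v(0)}=\sum_{w\prec v:\,d_w\geq1}\ell_w.
$$
An exposed vertex contributes the factor $(1+xW_v)/(xW_v)$ to $Z$ in (\ref{eq-rec}). Letting $x\to0$ shows that there are exactly $\alpha$ exposed vertices, and that $\log P=\sum_v\ell_v-\sum_{d_v=0}\omega_v$. In other words, $\log P$ is the sum of $\ell_v$ over those $v$ that are not children of exposed vertices.

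Put $J_v=K_v$ if $v$ is a fork, and $J_v=K_v+\sum_{w\prec v}J_w$ otherwise. Then $J_v$ is the sum of $K_u$ over those $u\in T_v$ for which the path from $v$ to $u$ contains no fork, except possibly $u$. By (a) there are at most $2\Lambda$ such $u$, and each such path has at most $\Lambda$ edges. So (b) gives
$$
J_v\leq2\Lambda n^{1-2\delta},\qquad\sum_vJ_v\leq(\Lambda+1)n\log n.
$$
It therefore suffices to show that each $\ell_v$ extends analytically to $|x|\leq r$, and that there
\begin{equation}\label{eq-ell}
|\ell_v|\leq4|x|K_v\quad\text{if }d_v\neq1,\qquad|\ell_v|\leq4|x|J_v\quad\text{in all cases.}
\end{equation}

Assume this for the proper descendants of $v$. By (a), $v$ has at most $4\Lambda$ children and grandchildren $u$, so the sum of their $|\ell_u|$ is at most $32\Lambda^2n^{-\delta}=o(1)$. If $d_v=0$, it follows that $|xW_v|\leq2|x|K_v=o(1)$. If $d_v\geq2$, it follows from (\ref{eq-recx}) that $|R_v|\leq2|x|K_v=o(1)$. In both cases (\ref{eq-ell}) holds.

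If $d_v=1$, then $R_v=R_v(0)e^\psi$ with $\psi=\omega_{v^*}-\ell_{v^*}-\omega_v=o(1)$, and
$$
\ell_v=\psi\int_0^1\frac{R_v(0)e^{s\psi}}{1+R_v(0)e^{s\psi}}\,ds.
$$
The integrand has modulus at most $1$, because its numerator has positive real part. Neither $v$ nor $v^*$ is a fork, so
$$
|\ell_v|\leq|\psi|\leq4|x|\Bigg(\sum_{u\prec v^*}J_u+K_{v^*}+\sum_{w\prec v,\,w\neq v^*}J_w\Bigg)\leq4|x|J_v.
$$
This completes the induction. \qed

\medskip

Write $\log P(x)=\sum_{s\geq1}b_sx^s$. By Claim \ref{clm-disc} and Cauchy's estimate,
\begin{equation}\label{eq-b}
|b_s|\leq r^{1-s}n\log^3n,
\end{equation}
while (\ref{eq-factor}) gives $b_1=i_{\alpha-1}/i_\alpha\geq N\geq cn$. Hence, for $|y|\leq\log^{21}n$,
$$
|\log P(y/b_1)-y|\leq n^\delta\log^3n\sum_{s\geq2}\left(\frac{|y|}{cn^\delta}\right)^s=O(n^{-\delta/2}).
$$
Apply Cauchy's estimate to $P(y/b_1)-e^y$ on the circle $|y|=j$, and use $e^jj^{-j}=O(\sqrt j/j!)$. This gives
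$$
\frac{i_{\alpha-j}}{i_\alpha}=\frac{b_1^j}{j!}\left(1+O(n^{-\delta/3})\right)\qquad(0\leq j\leq\log^{20}n+1),
$$
the case $j=0$ being trivial. So for $k=\alpha-j$ with $1\leq j\leq\log^{20}n$, the left side of (\ref{eq-goal}) is
$$
\left(1+\frac1j\right)\left(1+O(n^{-\delta/3})\right)\geq1+\frac1{2j}.
$$
Since $\alpha$ counts the exposed vertices, (c) gives $\alpha=(\rho+o(1))n$, and the right side of (\ref{eq-goal}) is $1+O(1/n)$. This proves (\ref{eq-goal}) for $k\geq\alpha-\log^{20}n$.

\subsubsection{The middle of the sequence}\label{sec-middle}

For $\lambda>0$, let $I$ be drawn from the {\em hard-core model} with fugacity $\lambda$, which gives each independent set the probability $\lambda^{|I|}/Z(\lambda)$. Write
$$
\mu=\E|I|,\qquad\sigma^2=\Var|I|,\qquad\varphi(t)=\E e^{it(|I|-\mu)},\qquad\tau=\frac\lambda{1+\lambda}.
$$
By (\ref{eq-factor}), $|I|$ is distributed as a binomial variable with parameters $N$ and $\tau$ plus an independent variable. Therefore
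\begin{equation}\label{eq-anti}
\sigma^2\geq cn\tau(1-\tau),\qquad|\varphi(t)|\leq\exp\left(-cn\tau(1-\tau)t^2\right)\quad(|t|\leq\pi).
\end{equation}

We need two further estimates, both valid for every $\lambda$. In the first, the passage from a zero-free sector to control of the cumulants is an idea of Michelen and Sahasrabudhe \cite{MS}. We use their reflection argument, followed by Rogosinski's coefficient bound for typically real functions \cite{Rogosinski}.

\begin{claim}\label{clm-gauss}
For all $\lambda>0$ and $|t|\leq1/(10\Lambda)$,
$$
\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|\leq3\Lambda\sigma^2|t|^3e^{-\sigma^2t^2/4}.
$$
\end{claim}

\noindent{\bf Proof}: First let $\lambda\neq0$ be complex, with $|\arg\lambda|\leq1/\Lambda$. We show by induction that $R_v$ is finite and nonzero, with $|\arg R_v|\leq B_v/\Lambda\leq1$. Suppose this holds for the proper descendants $u$ of $v$. Then $\Re R_u>0$, so $|1+R_u|\geq1$ and $|\arg(1+R_u)|\leq|\arg R_u|$. If a child $w$ of $v$ is a fork, then $|R_w|\leq|\lambda/(1+\lambda)|\leq1$, which implies $|\arg(1+R_w)|\leq|\arg R_w|/2$. By (\ref{eq-rec}),
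$$
|\arg R_v|\leq\frac1\Lambda+\sum_{w\prec v}\frac{\beta_wB_w}{\Lambda}=\frac{B_v}\Lambda,
$$
as required. In particular $Z(\lambda)\neq0$. So $L(z)=\log Z(e^z)$ is analytic on the strip $|\Im z|\leq1/\Lambda$, and we take it to be real on the real axis.

Let $\eta=1/(2\Lambda)$ and $0<a\leq\eta$. The function $\Re L(z)-\Re L(\bar z+2ia)$ is harmonic on the strip $0\leq\Im z\leq a$, and tends to $0$ as $\Re z\to\pm\infty$. It vanishes on the upper edge. It is nonnegative on the lower edge, because $Z$ has nonnegative coefficients. By the maximum principle it is nonnegative throughout the strip. Differentiating at the upper edge shows that $\Im L'(z)\geq0$ when $\Im z=a$.

Now fix $\lambda>0$, and write $g(z)=L'(\log\lambda+z)=\sum_{j\geq0}g_jz^j$. The $g_j$ are real, with $g_0=\mu$ and $g_1=\sigma^2$. For $0\leq\theta\leq\pi$ we have $\Im g(\eta e^{i\theta})\geq0$ and $|\sin j\theta|\leq j\sin\theta$. So for $j\geq1$,
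$$
|g_j|\eta^j=\frac2\pi\left|\int_0^\pi\Im g(\eta e^{i\theta})\sin j\theta\,d\theta\right|\leq j\sigma^2\eta.
$$
Hence, for $|t|\leq\eta/5$,
$$
\left|\log\varphi(t)+\frac{\sigma^2t^2}2\right|\leq\sum_{j\geq2}\frac{|g_j||t|^{j+1}}{j+1}\leq\frac52\Lambda\sigma^2|t|^3\leq\frac{\sigma^2t^2}4.
$$
The claim follows from $|e^z-1|\leq|z|e^{|z|}$. \qed

\medskip

The second estimate says that $|I|$ has smaller variance than the binomial variable with $n$ trials and the same mean. (For $\lambda\leq1$, a sub-Poisson bound for all forests appears in \cite{Levit2}.)

\begin{claim}\label{clm-var}
For all $\lambda>0$ we have $\sigma^2\leq\mu(1-\mu/n)-cn\tau^2$.
\end{claim}

\noindent{\bf Proof}: Put $p_v=R_v/(1+R_v)\leq\tau$ and $D_v=\lambda\frac{d}{d\lambda}\log R_v$. Differentiating (\ref{eq-rec}) gives
\begin{equation}\label{eq-D}
D_v=1-\sum_{w\prec v}p_wD_w,\qquad\mu=\sum_vp_vD_v.
\end{equation}
Let $\xi=\tau/(1+\tau)=\lambda/(1+2\lambda)$. If $w$ has a leaf child, then $R_w\leq\tau$, so $p_w\leq\xi\leq1/2$. Thus $p_w\leq\beta_w$ for every $w$. It follows that $|D_v|\leq B_v$ and $|D_v-1|\leq2\tau B_v$.

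We use the martingale decomposition of the variance, as in \cite{FLNYZ,LVZ,Levit}. Reveal $I$ one vertex at a time, parents before children. If the parent of $v$ is in $I$, then $v$ is not. Otherwise $v$ is in $I$ with conditional probability $p_v$, and the conditional means of $|I|$ under the two outcomes differ by $D_v$. By orthogonality of the increments,
\begin{equation}\label{eq-mart}
\sigma^2\leq\sum_vp_v(1-p_v)D_v^2=\sum_v\frac{p_v}{1+p_v}\,(1-p_v^2)D_v^2.
\end{equation}

At the root of $\G$, let $m(\lambda)=\E(pD)$. The sum defining $D$ in (\ref{eq-D}) is then compound Poisson, so $\E D=1-m(\lambda)$ and $\Var D=\E(p^2D^2)$. Consequently
$$
\E\left[(1-p^2)D^2\right]=(1-m(\lambda))^2.
$$
Since $|pD|\leq\tau B$ and $|(1-p^2)D^2-1|\leq5\tau B^2$, property (c) gives, uniformly in $\lambda$,
\begin{equation}\label{eq-lln}
\mu=nm(\lambda)+o(n\tau),\qquad\sum_v(1-p_v^2)D_v^2=n\left(1-\frac\mu n\right)^2+o(n\tau).
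\end{equation}

Every $v$ has $p_v/(1+p_v)\leq\xi$. If $v$ has a leaf child, then $p_v/(1+p_v)\leq\xi/(1+\xi)\leq\xi-\tau^2/6$ and $1-p_v^2\geq3/4$. By (c), for each $j\in\{1,2\}$ there are at least $cn$ vertices $v$ with exactly $j$ children, all of them leaves. These have $D_v=1-j\tau$, and $(1-\tau)^2+(1-2\tau)^2\geq1/5$. So (\ref{eq-mart}) and (\ref{eq-lln}) yield
$$
\sigma^2\leq\xi n\left(1-\frac\mu n\right)^2-(c-o(1))n\tau^2.
$$
Finally, multiplying (\ref{eq-3j}) by $\lambda^{j+1}$ and summing over $j$ gives $\mu\geq\lambda(n-3\mu)$, that is, $\xi(n-\mu)\leq\mu$. \qed

\medskip

We can now prove (\ref{eq-goal}) in the remaining range, $n/\log^3n\leq k\leq\alpha-\log^{20}n$. As $\lambda$ runs over $(0,\infty)$, the mean $\mu$ increases continuously from $0$ to $\alpha$. Choose $\lambda$ so that $\mu=k$. Each vertex is in $I$ with probability at most $\tau$, so $k\leq n\tau$ and $\tau\geq\log^{-3}n$. We also have
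\begin{equation}\label{eq-big}
n\tau(1-\tau)\geq\log^{16}n.
\end{equation}
This is clear if $\lambda\leq1$. If $\lambda>1$, put $x=1/\lambda$, so that $\tau(1-\tau)\geq x/4$. Then (\ref{eq-big}) is clear if $x>r/2$. If $x\leq r/2$, it follows from (\ref{eq-b}), which gives
$$
\log^{20}n\leq\alpha-k=\frac{xP'(x)}{P(x)}=\sum_{s\geq1}sb_sx^s\leq4xn\log^3n.
$$

By (\ref{eq-anti}) and (\ref{eq-big}), $\Lambda/\sigma=O(\log^{-7}n)=o(\tau)$. Also, both $|\varphi(t)|$ and $e^{-\sigma^2t^2/2}$ are at most $\exp(-c\log^{14}n)$ for $1/(10\Lambda)\leq|t|\leq\pi$. Write $q_j=\Pr(|I|=j)$. Fourier inversion, Claim \ref{clm-gauss} and $2-2\cos t=t^2+O(t^4)$ give
\begin{align}
q_k&=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)\,dt=\frac{1+O(\Lambda/\sigma)}{\sqrt{2\pi}\,\sigma},\label{eq-local}\\
2q_k-q_{k-1}-q_{k+1}&=\frac1{2\pi}\int_{-\pi}^\pi(2-2\cos t)\varphi(t)\,dt=\frac{1+O(\Lambda/\sigma)}{\sqrt{2\pi}\,\sigma^3}.\nonumber
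\end{align}
By the inequality of arithmetic and geometric means,
$$
\frac{i_k^2}{i_{k-1}i_{k+1}}=\frac{q_k^2}{q_{k-1}q_{k+1}}\geq\left(\frac{2q_k}{q_{k-1}+q_{k+1}}\right)^2\geq1+\frac{1-o(\tau)}{\sigma^2}.
$$
Claim \ref{clm-var} and $k\leq n\tau$ give $\sigma^2\leq(1-c\tau)k(n-k)/n$. Since $1/n=o(\tau)$, we obtain (\ref{eq-goal}). This proves Theorem \ref{thm-main}, subject to Claim \ref{clm-key}.

\subsubsection{Deriving Claim \ref{clm-key}}\label{sec-derive}

If we order the children of each vertex at random and forget the labels, then $\T$ becomes the plane tree $\G$ conditioned on $|\G|=n$ (see \cite{Janson}). We begin with a comparison between the two trees. It is a version of a standard formula for subtree counts; compare \cite{Janson2}.

A {\em pattern} is a finite plane tree in which some leaves are declared {\em open} and all other vertices {\em closed}. A tree {\em matches} the pattern if it is obtained by replacing the open leaves by arbitrary rooted plane trees. Consider a pattern with $s\leq n$ closed vertices and $j$ open ones, which $\G$ matches with probability $q$. Then
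\begin{equation}\label{eq-pattern}
\E\#\{v:\T_v\text{ matches}\}=nq\,\frac{\Pr(\Po(n-s)=n-s-j)}{\Pr(\Po(n)=n-1)}\leq Cnq\sqrt{\frac n{n-s+1}},
\end{equation}
where $\Po(a)$ is a Poisson variable of mean $a$.

To see this, let $y=\sum_i\Pr(|\G|=i)z^i$, so that $y=ze^{y-1}$. Consider trees with a distinguished vertex whose subtree matches, each weighted by its probability under $\G$. In their generating function the closed vertices contribute $qz^s$, each open vertex contributes $y$, and each proper ancestor of the distinguished vertex, with its other branches, contributes $ze^{y-1}=y$. So the generating function is $qz^sy^j/(1-y)$. By Lagrange inversion,
$$
[z^i]\frac{y^j}{1-y}=[u^i]\,u^je^{i(u-1)}=\Pr(\Po(i)=i-j),\qquad[z^n]y=\frac{\Pr(\Po(n)=n-1)}n.
$$
This gives the equality in (\ref{eq-pattern}), and Stirling's formula gives the inequality.

\medskip

\noindent{\bf Proof} (of (a), and of the finiteness of the moments): In $\G$, let $B_v^{(0)}=0$ and $B_v^{(j+1)}=1+\sum_{w\prec v}\beta_wB_w^{(j)}$, so that $B^{(j)}$ increases to $B$. Put $\theta=10^{-4}$ and $u_j=\E e^{\theta\beta B^{(j)}}-1$. Then $\E e^{\theta B^{(j+1)}}=e^{\theta+u_j}$.

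The number of leaf children of the root is $\Po(1/e)$, and is independent of the other branches. The root is a fork when this number is at least $2$, which has probability $1-(1+1/e)e^{-1/e}>0.05$. Since $B^{(j+1)}$ is nondecreasing in the same number, $e^{\theta B^{(j+1)}}$ is nonnegatively correlated with the event that the root is a fork. Using $e^{t/2}-1\leq(e^t-1)/2$, we get
$$
u_{j+1}\leq0.975\left(e^{\theta+u_j}-1\right).
$$
As $0.975(e^{0.0201}-1)<0.02$, induction gives $u_j\leq0.02$ for all $j$. Hence $\E e^{\theta B}<\infty$.

Now apply (\ref{eq-pattern}) to patterns without open vertices. The expected number of $v$ in $\T$ with $B_v>A\log n$ is $O(n^{3/2-\theta A})$, so we may take $A=2/\theta$. \qed

\medskip

\noindent{\bf Proof} (of (b)): The branches at the root of $\G$ form a Poisson process whose intensity is the law of $\G$. So the exposed branches are independent of the unexposed ones, and hence of $M$. Their number $d$ is $\Po(\rho)$, and $\Pr(d=1)=\rho e^{-\rho}=\rho^2$. Given $d=1$, the exposed branch is a copy of $\G$ conditioned to have an exposed root, and this conditioning does not affect its unexposed branches.

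It follows that $M$ is distributed as the increasing limit of the variables $M^{(j)}$, where $M^{(0)}=1$ and $M^{(j+1)}$ is a product of $\Po(\rho^2)$ independent copies of $1+M^{(j)}$. Since $2\rho^2<0.65<\log2$, we can fix $\gamma>1$ with $\rho^2(3^\gamma-1)\leq\gamma\log2$. If $\E(M^{(j)})^\gamma\leq2^\gamma$, then Minkowski's inequality gives
$$
\E(M^{(j+1)})^\gamma=\exp\left(\rho^2\big(\E(1+M^{(j)})^\gamma-1\big)\right)\leq\exp\left(\rho^2(3^\gamma-1)\right)\leq2^\gamma.
$$
So $\E M^\gamma\leq2^\gamma$, and
$$
\E K^\gamma=\E M^\gamma\cdot\exp\left(\rho(\E M^\gamma-1)\right)<\infty.
$$

To transfer this bound to $\T$, we assign a pattern to each finite plane tree $S$. Let $\mathcal U$ be the set of vertices of $S$ none of whose proper ancestors, except possibly the root, is a fork. The closed vertices are those of $\mathcal U$ together with their children. The open vertices are the remaining children of closed vertices. Each closed vertex contributes at least $1/4$ to $B(S)$, so there are at most $4B(S)$ of them.

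Any tree matching this pattern has the same set $\mathcal U$, with the same forks in it, and so is assigned the same pattern. Thus distinct assigned patterns are matched by disjoint sets of trees. Moreover, the pattern determines $K(S)$. Indeed, a fork has $d_v\geq2$, while the root and the non-forks in $\mathcal U$ have all their children in $\mathcal U$. Working upwards, we can therefore find $\min(d_v,2)$ for every $v\in\mathcal U$, and $M_v$ for the root and for every non-fork in $\mathcal U$.

Summing (\ref{eq-pattern}) over the assigned patterns with at most $n/2$ closed vertices gives
$$
\E\sum_{v\in\T:\,B_v\leq n/8}K_v^\gamma\leq Cn\,\E K(\G)^\gamma=O(n).
$$
By (a) and Markov's inequality, a.a.s.\ $\sum_vK_v^\gamma\leq n\log n$. Since $K_v\geq1$, this gives (b) for any $\delta>0$ with $1-2\delta>1/\gamma$. \qed

\medskip

\noindent{\bf Proof} (of (c)): For a finite plane tree $S$, let $n_S$ count the $v$ with $\T_v=S$. It suffices to show that
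$$
\sum_S\left|\frac{n_S}n-\Pr(\G=S)\right|B(S)^2\longrightarrow0
$$
in probability. A theorem of Aldous \cite{Aldous} (see also \cite{Janson}) states that $n_S/n\to\Pr(\G=S)$ in probability for each fixed $S$. This deals with the trees of size at most any fixed $s$.

By (\ref{eq-pattern}), the sum of $n_SB(S)^2/n$ over $s<|S|\leq n/2$ has expectation at most a constant times $\sum_{|S|>s}\Pr(\G=S)B(S)^2$, and the latter tends to $0$ as $s\to\infty$. Finally, (\ref{eq-pattern}) and $\Pr(|\G|=i)=O(i^{-3/2})$ show that the expected number of $v$ with $|\T_v|>n/2$ is $O(\sqrt n)$. By (a), these vertices a.a.s.\ contribute $o(1)$. \qed

\subsection{Proof of Theorem \ref{thm-mode}}\label{sec-mode}

The stated shape of the sequence follows from strict log-concavity. To locate the mode, take $\lambda=1$. By Claim \ref{clm-var}, $\sigma^2\leq n$. Chebyshev's inequality then shows both that $\max_jq_j\geq c/\sqrt n$ and that $q_j\leq n/(j-\mu)^2$ for all $j\neq\mu$. So every mode is $\mu+O(n^{3/4})$, which is $(m(1)+o(1))n$ by (\ref{eq-lln}).

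Next we show that $m(1)=\kappa$. Iterating (\ref{eq-D}) expresses $pD$ as a sum over the vertices $u$ of $\G$. The term for a vertex $u$ at depth $j$ is $(-1)^j$ times the product of $p_w$ along the path from the root to $u$. Let $\G_j$ consist of a path $u_0,\ldots,u_j$, rooted at $u_j$, with each $u_i$ identified with the root of an independent copy of $\G$. Applying the Mecke formula for Poisson processes \cite[Theorem 4.1]{LastPenrose} once in each generation gives
$$
m(1)=\sum_{j\geq0}(-1)^j\,\E\left(p_{u_0}p_{u_1}\cdots p_{u_j}\right).
$$
Here $p_{u_i}\leq1/2$, and $p_{u_i}$ is the same in all $\G_j$ with $j\geq i$.

For a uniform independent set $I$ of $\G_j$ we have $\Pr(u_j\in I)=p_{u_j}$ and $\Pr(u_i\in I)=p_{u_i}(1-\Pr(u_{i+1}\in I))$ for $i<j$. Hence
$$
\Pr(u_0\in I)=\sum_{i=0}^j(-1)^ip_{u_0}\cdots p_{u_i}.
$$
On the other hand, rerooting $\G_j$ at $u_0$ and using (\ref{eq-rec}) shows that $\Pr(u_0\notin I)$ is the continued fraction in (\ref{eq-kappa}), truncated after $R^{(j)}$. So the continued fraction converges, and $m(1)=1-\E V=\kappa$.

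\medskip

It remains to bound $s:=\E V$. Let $U=1/(1+R(1))$ and $a=\E U$. By (\ref{eq-rec}), $R(1)$ is a product of $\Po(1)$ independent copies of $U$, so $\E R(1)=e^{a-1}$. Let $\pi_j=e^{-1}/j!$, and let $Y_j$ be a product of $j$ independent copies of $U$, independent of $V$. Then
\begin{equation}\label{eq-as}
a=\sum_{j\geq0}\pi_j\,\E\frac1{1+Y_j},\qquad s=\sum_{j\geq0}\pi_j\,\E\frac1{1+VY_j}.
\end{equation}
Also $\E Y_j=a^j$, $\E Y_j^{-1}=(1+e^{a-1})^j$ and $\E V^{-1}=1+se^{a-1}$.

Put $\Psi(x,y)=\sum_j\pi_j/(1+yx^j)$, which is decreasing in both variables. Jensen's inequality gives $a\geq\Psi(a,1)$ and $s\geq\Psi(a,s)$. In the other direction, for $0<Y\leq1$ and $z>0$, the bound $1+Y\geq2Y$ gives
\begin{equation}\label{eq-upper}
\frac1{1+Y}=\frac1{(1+z)^2}\left(1+2z-Y+\frac{(Y-z)^2}{1+Y}\right)\leq\frac{2+2z-Y+z^2/Y}{2(1+z)^2}.
\end{equation}
We now evaluate four rapidly convergent series, each to four decimal places.
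\begin{itemize}
\item Since $\Psi(0.612,1)\approx0.6127$, we have $a>0.612$.
\item Use (\ref{eq-upper}) with $z=z_j=0.616^j$ in the first sum of (\ref{eq-as}). This gives $a\leq\Theta_1(a)$, where
$$
\Theta_1(x)=\sum_j\pi_j\,\frac{2+2z_j-x^j+z_j^2(1+e^{x-1})^j}{2(1+z_j)^2}.
$$
On $[0,1]$ we have $\Theta_1'\leq\sum_j\pi_jjz_j^22^{j-2}<1$, and $\Theta_1(0.616)\approx0.6150$. So $a<0.616$, and $e^{a-1}<0.682$.
\item Since $\Psi(0.616,0.691)\approx0.6915$, we have $s>0.691$.
\item Use (\ref{eq-upper}) with $z=z_j=0.697\cdot0.612^j$ in the second sum of (\ref{eq-as}). This gives $s\leq\Theta_2(s)$, where
$$
\Theta_2(y)=\sum_j\pi_j\,\frac{2+2z_j-0.612^jy+z_j^2(1+0.682y)\,1.682^j}{2(1+z_j)^2}.
$$
We have $\Theta_2'<1/2$ and $\Theta_2(0.697)\approx0.6962$. So $s<0.697$.
\end{itemize}
Thus $0.303<\kappa=1-s<0.309$. \qed

\subsection{Proof of Theorem \ref{thm-rate}}\label{sec-rate}

In a fixed rooted tree, $pD=\lambda\frac d{d\lambda}\log(1+R)$ tends to $0$ as $\lambda\to0$. By (\ref{eq-recx}), as $\lambda\to\infty$ it tends to $1$ if the root is exposed and to $0$ otherwise. Since $|pD|\leq B$, dominated convergence shows that $m(\lambda)$ has limits $0$ and $\rho$ respectively.

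Choose $\lambda_1<\lambda_2$ with $m(\lambda_1)<\nu<m(\lambda_2)$. By (\ref{eq-lln}), a.a.s.\ the fugacity at which $\mu=k$ lies in $[\lambda_1,\lambda_2]$. This fugacity minimizes $\log Z(\lambda)-k\log\lambda$, so (\ref{eq-local}) gives
$$
\log X_k=\min_{\lambda_1\leq\lambda\leq\lambda_2}\big(\log Z(\lambda)-k\log\lambda\big)+O(\log n).
$$
By (\ref{eq-rec}) and (c), a.a.s.\ $\log Z(\lambda)=nf(\lambda)+o(n)$ uniformly on this interval. So $n^{-1}\log X_k$ converges in probability to the minimum of $f(\lambda)-\nu\log\lambda$ on $[\lambda_1,\lambda_2]$. The same argument applies to every larger compact interval, so this is the minimum over all $\lambda>0$.

For the comparison with the path, (\ref{eq-rec}) gives $\E\log R(\lambda)=\log\lambda-f(\lambda)$. The function $\log(1+e^t)$ is strictly convex and $R(\lambda)$ is not constant, so Jensen's inequality gives $f(\lambda)>\log(1+\lambda e^{-f(\lambda)})$. Equivalently,
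$$
e^{f(\lambda)}>\zeta(\lambda):=\frac{1+\sqrt{1+4\lambda}}2.
$$
For fixed $\lambda$ the independence polynomial of the $n$-vertex path is $O(\zeta(\lambda)^n)$, so $\binom{n-k+1}k=O(\zeta(\lambda)^n\lambda^{-k})$. Taking $\lambda$ to be a minimizer of $f(\lambda)-\nu\log\lambda$ gives the strict inequality. \qed

\end{document}
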